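# The law of thin numbers by throwing balls into boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong law of thin numbers of Harremoës, Johnson and Kontoyiannis says that the thinned convolutions $Q_n=T_{1/n}(P^{*n})$ converge in relative entropy to the Poisson law $\pi$ with the same mean as $P$, provided $D(P\|\pi)<\infty$. We prove it without estimating any probability or moment. Throwing a $P$-distributed number of balls into $n$ boxes gives
$$D(P\|\pi)\ \ge\ D(P\|Q_n)+D(Q_n\|\pi).$$
By Fatou's lemma, the first term on the right uses up the whole left side in the limit. Hence the second term tends to zero.

## 1. The theorem and its known proofs

Let $P$ be a law on $\mathbb N_0=\{0,1,\dots\}$. Its *thinning* $T_\alpha P$ is the law of the number of survivors when each of $X\sim P$ items is kept independently with probability $\alpha$. Thinning a sum is the same as thinning each summand, so we may write
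$$Q_n:=T_{1/n}(P^{*n})=(T_{1/n}P)^{*n}.$$
Let $\pi_\lambda$ be the Poisson law with mean $\lambda$, and let $D(a\|b)=\sum_x a(x)\log\frac{a(x)}{b(x)}$ be the relative entropy.

**Theorem 1** (strong law of thin numbers [1, Theorem 14]). *If $P$ has mean $\lambda$ and $D(P\|\pi_\lambda)<\infty$, then $D(Q_n\|\pi_\lambda)\to0$.*

The case $\lambda=0$ is trivial, so assume $\lambda>0$. I know of three earlier proofs. In describing them, $\bar X_n$ denotes the average of $n$ independent copies of $X\sim P$.

* **Harremoës, Johnson and Kontoyiannis** [1], following their announcement [2], write $Q_n$ as a mixture of binomials. Convexity and a quoted binomial-to-Poisson divergence bound reduce the theorem to $E[\bar X_n\log(\bar X_n/\lambda)]\to0$. They obtain $E[X\log X]<\infty$ from Stirling's formula and an entropy bound. They finish with the law of large numbers and uniform integrability.

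* **Yu** [3, Section II] gives the simplest of the three. He makes the same reduction, in the form
$$D(Q_n\|\pi_\lambda)\le \lambda/n+E[\bar X_n\log(\bar X_n/\lambda)],$$
and also converts the hypothesis into $E[X\log X]<\infty$. He finishes with symmetry, the conditional Jensen inequality and a domination argument.

* **Kavvadias** [4] uses the Poisson–Föllmer process and a stochastic variational formula for relative entropy.

**What is new.** The contribution of this note is the inequality
$$D(P\|\pi_\lambda)\ \ge\ D(P\|Q_n)+D(Q_n\|\pi_\lambda) \tag{1}$$
and the resulting proof of Theorem 1. To my knowledge, neither has appeared before.

The ingredients are classical. Poisson splitting is textbook material. Identity (B) below is familiar from Csiszár's conditional limit theorem [6]. Barron [7] combines a Pythagorean relation with lower semicontinuity to prove other limit theorems. The generating-function argument for pointwise convergence is standard; see [5].

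## 2. Four textbook facts

The proof uses only the following general facts about probability laws on countable sets. Their proofs are included so that nothing has to be looked up.

**(A) Data processing.** *Applying the same map to two laws does not increase their relative entropy.*

This is Jensen's inequality for $t\log t$ on each fibre of the map.

**(B) Product identity.** *If a law $M$ on $\mathbb N_0^n$ has all its marginals equal to $R$, and $\rho$ is a strictly positive law on $\mathbb N_0$, then*
$$D(M\|\rho^{\otimes n})=D(M\|R^{\otimes n})+D(R^{\otimes n}\|\rho^{\otimes n}).$$

Take the $M$-expectation of
$$\log\frac{M(k)}{\rho^{\otimes n}(k)}=\log\frac{M(k)}{R^{\otimes n}(k)}+\sum_i\log\frac{R(k_i)}{\rho(k_i)}.$$
The last sum has the same expectation under $M$ as under $R^{\otimes n}$. All negative parts are integrable, since $a\log(a/b)\ge a-b$.

**(C) Fatou's lemma.** *If laws $b_n$ converge pointwise to a strictly positive law $b$, then $\liminf_n D(a\|b_n)\ge D(a\|b)$.*

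Indeed, $D(a\|b_n)=\sum\,[\,a\log(a/b_n)-a+b_n\,]$, and these terms are nonnegative and converge.

**(D) Continuity theorem.** *If the generating functions of laws $b_n$ on $\mathbb N_0$ converge on $(0,1)$ to that of a law $b$, then $b_n\to b$ pointwise.*

Every subsequence has a pointwise convergent further subsequence. Since $b_n(j)z^j\le z^j$, its limit has the same generating function as $b$, and so equals $b$.

## 3. Proof of Theorem 1

**Step 1: the inequality.** Throw $X\sim P$ balls independently and uniformly into $n$ boxes, and let $M$ be the joint law of the box counts. Each count has law $R=T_{1/n}P$. Put $\Pi=\pi_{\lambda/n}^{\otimes n}$. For $k\in\mathbb N_0^n$ with sum $s$,
$$M(k)=P(s)\,\frac{s!}{k_1!\cdots k_n!\,n^s}=\frac{P(s)}{\pi_\lambda(s)}\,\Pi(k).$$
Since $s$ has law $P$ under $M$, this gives $D(M\|\Pi)=D(P\|\pi_\lambda)$.

Summing the coordinates maps $M$, $R^{\otimes n}$ and $\Pi$ to $P$, $Q_n$ and $\pi_\lambda$, respectively. So (B) and then (A) give
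$$
\begin{aligned}
D(P\|\pi_\lambda)&=D(M\|R^{\otimes n})+D(R^{\otimes n}\|\Pi)\\
&\ge D(P\|Q_n)+D(Q_n\|\pi_\lambda).
\end{aligned}\tag{2}
$$
This is (1).

**Step 2: the limit.** Let $G(z)=Ez^X$. Since $EX=\lambda$, we have $G(1-u)=1-\lambda u+o(u)$ as $u\downarrow0$. The generating function of $Q_n$ is therefore
$$G\Big(1-\frac{1-z}{n}\Big)^n\longrightarrow e^{-\lambda(1-z)},\qquad 0<z<1.$$
By (D), $Q_n\to\pi_\lambda$ pointwise. Because $D(P\|\pi_\lambda)$ is finite, we may subtract in (1), and (C) gives
$$\limsup_n D(Q_n\|\pi_\lambda)\ \le\ D(P\|\pi_\lambda)-\liminf_n D(P\|Q_n)\ \le\ 0.\qquad\blacksquare$$

## 4. Why this is simpler

The difficulty in Theorem 1 is that Fatou's lemma bounds $D(Q_n\|\pi_\lambda)$ from below, while an upper bound is needed. The proofs in [1] and [3] obtain one by approximating binomials and then controlling an $x\log x$ moment of the sample mean. Inequality (1) instead reduces the problem to a *lower* bound on $D(P\|Q_n)$, which is exactly what Fatou's lemma supplies.

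As a result, each of the three propositions that make up Yu's proof is no longer needed.

| Step in [3] | What it uses | In the present proof |
|---|---|---|
| Proposition 1: convert the hypothesis to $E[X\log X]<\infty$ | Finiteness of entropy, Stirling's formula | The hypothesis is used as stated, for one subtraction. |
| Proposition 2: bound $D(Q_n\Vert\pi_\lambda)$ | Convexity, a Poisson divergence identity, a quoted binomial-to-Poisson bound | No approximation bound is used. |
| Proposition 3: show $E[\bar X_n\log(\bar X_n/\lambda)]\to0$ | Symmetry, conditional Jensen, an integrable majorant | Sample means do not appear. |

They are replaced by (2) and a one-line pointwise limit. That limit does not contain the difficulty. It holds for every $P$ with finite mean, including those for which $D(Q_n\|\pi_\lambda)=\infty$ for all $n$ (see §5.1).

The earlier methods also give explicit rates under further assumptions. I do not reprove those rates or the non-i.i.d. variants in [1].

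## 5. Complements

Nothing in this section is needed for Theorem 1.

### 5.1. The hypothesis cannot be weakened

Yu states the theorem assuming only that $D(Q_m\|\pi_\lambda)<\infty$ for some $m$. This implies $D(P\|\pi_\lambda)<\infty$, so Theorem 1 covers his formulation too. Here is a verification along the lines of [3, Proposition 1].

If $Y\sim F$ has mean $\lambda$, then
$$D(F\|\pi_\lambda)=E\log Y!-H(F)+\lambda-\lambda\log\lambda,$$
where $H$ is Shannon entropy. Comparison with the law $j\mapsto2^{-j-1}$ gives $0\le H(F)\le(\lambda+1)\log2$. Thus $D(F\|\pi_\lambda)$ is finite exactly when $E\log Y!$ is.

Now take $Y\sim Q_m$, and let $N_1,\dots,N_m$ be the box counts of Step 1 with $m$ boxes. The multinomial theorem gives $X!\le m^X\prod_iN_i!$. Each $N_i$ is stochastically smaller than $Y$, which is a sum of $m$ independent copies of it. Hence
$$E\log X!\le\lambda\log m+m\,E\log Y!,$$
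which proves the claim.

For example, the law $P(j)\propto (j\log j)^{-2}$, $j\ge2$, has finite mean and $E\log X!=\infty$. For it, $D(Q_n\|\pi_\lambda)=\infty$ for every $n$.

### 5.2. A stronger conclusion

In (2), apply (A) to the first term only. Under the hypotheses of Theorem 1, this gives
$$n\,D(T_{1/n}P\,\|\,\pi_{\lambda/n})=D(R^{\otimes n}\|\Pi)\le D(P\|\pi_\lambda)-D(P\|Q_n)\longrightarrow0 .$$
So the whole vector of thinned summands becomes close in relative entropy to a vector of independent Poisson variables.

### 5.3. Point processes

The same argument works for point processes. Let $P$ now be the law of a point process on a complete separable metric space, with intensity measure $\mu$ finite on bounded sets. Let $\pi_\mu$ be the law of the Poisson process with intensity $\mu$. Let $Q_n$ be the law obtained by superposing $n$ independent copies of the process and keeping each point independently with probability $1/n$.

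**Theorem 2.** *If $D(P\|\pi_\mu)<\infty$, then $D(Q_n\|\pi_\mu)\to0$.*

Besides data processing for Markov kernels, the proof uses three published facts.

1. Colouring the points of a Poisson process of intensity $\mu$ independently and uniformly with $n$ colours gives $n$ independent Poisson processes of intensity $\mu/n$ [8, Chapter 5].
2. $Q_n\to\pi_\mu$ weakly, as laws on the Polish space of boundedly finite counting measures [5, Theorem 3].
3. Relative entropy of laws on a Polish space is jointly lower semicontinuous under weak convergence [9, Lemma 1.4.3].

*Proof.* Colour the points of a $P$-process in the same way. Let $M$ be the joint law of the $n$ colour classes and $R$ their common marginal. By fact 1 and data processing,
$$D(M\|\pi_{\mu/n}^{\otimes n})\le D(P\|\pi_\mu)<\infty.$$
In particular, $M$ and $R$ have densities with respect to $\pi_{\mu/n}^{\otimes n}$ and $\pi_{\mu/n}$. The proof of (B) applies with these densities in place of ratios of mass functions.

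Superposition maps $M$, $R^{\otimes n}$ and $\pi_{\mu/n}^{\otimes n}$ to $P$, $Q_n$ and $\pi_\mu$. As in (2),
$$D(P\|\pi_\mu)\ge D(P\|Q_n)+D(Q_n\|\pi_\mu).$$
Facts 2 and 3 give $\liminf_n D(P\|Q_n)\ge D(P\|\pi_\mu)$, and the theorem follows. $\blacksquare$

The first step of [1] and [3], conditioning on the unthinned sum, does not carry over directly to this setting. For nonzero diffuse $\mu$, the thinning of a fixed nonempty configuration has infinite relative entropy with respect to $\pi_\mu$.

## References

Results in [1], [3] and [5] are numbered as in the arXiv versions.

[1] P. Harremoës, O. Johnson and I. Kontoyiannis, Thinning, entropy, and the law of thin numbers, *IEEE Trans. Inform. Theory* 56 (2010), 4228–4244. arXiv:0906.0690.

[2] P. Harremoës, O. Johnson and I. Kontoyiannis, Thinning and the law of small numbers, *Proc. IEEE Int. Symp. Inform. Theory*, Nice, 2007.

[3] Y. Yu, Monotonic convergence in an information-theoretic law of small numbers, *IEEE Trans. Inform. Theory* 55 (2009), 5412–5422. arXiv:0810.5203.

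[4] I. Kavvadias, Thinning operation via the Poisson–Föllmer process, arXiv:2608.02927 (2026).

[5] M. Aldridge, The law of thin processes: a law of large numbers for point processes, *Statist. Probab. Lett.* 232 (2026), 110653. arXiv:2502.14839.

[6] I. Csiszár, Sanov property, generalized I-projection and a conditional limit theorem, *Ann. Probab.* 12 (1984), 768–793.

[7] A. R. Barron, Limits of information, Markov chains, and projection, *Proc. IEEE Int. Symp. Inform. Theory*, Sorrento, 2000.

[8] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[9] P. Dupuis and R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.
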